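\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\blank}{\underline{*}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Short proofs of large-time recovery and loss\\ of the Gibbs property on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bergmann, K\"ulske and Schubert proved that a finite-alphabet Markov chain on a Cayley tree with a stable boundary law is quasilocally Gibbs after a sufficiently long run of independent spin flips. We deduce this theorem from one application of the implicit function theorem. The unknown is the boundary message, regarded as a continuous function of the whole conditioning. The only estimate needed is that averaging does not increase the supremum norm.

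We also give a short proof of their complementary theorem, that all configurations become bad for the saddle states and the free state of the low-temperature three-state Potts model. The argument follows a single ratio along the tree. It includes the critical coupling and gives constants that do not depend on the temperature.
\end{abstract}

\noindent\textbf{Keywords:} Gibbs measures, quasilocality, spin-flip dynamics, trees, boundary laws, implicit function theorem, Potts model.

\noindent\textbf{MSC2020 subject classifications:} 82B26 (primary); 60K35 (secondary).

\tableofcontents

\section{Introduction}

A Gibbs measure need not remain Gibbs under a stochastic dynamics. Van Enter, Fern\'andez, den Hollander and Redig \cite{EFHR} discovered that even independent spin flips can make the conditional probabilities of a lattice Ising state discontinuous. On a tree the outcome depends on the initial phase. Van Enter, Ermolaev, Iacobelli and K\"ulske \cite{EEIK} showed that, at low temperature and large times, the evolved Ising plus state is quasilocal, whereas every configuration is a point of discontinuity for the evolved free state. Widom--Rowlinson models on trees were treated in \cite{BKK}.

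Recently Bergmann, K\"ulske and Schubert \cite{BKS} extended the recovery result to all finite alphabets, and the result on total badness to the three-state Potts model. The purpose of this paper is to give simpler proofs of both theorems.

\medskip
\noindent\textbf{Models and time evolution.}
The initial measure $\mu^l$ is the tree-indexed Markov chain attached to a fixed point $l$ of the boundary-law recursion $f$, a rational map of the probability simplex. Each spin jumps at rate one to a uniformly chosen different value, and $\mu^l_t$ is the law at time $t$. Conditional probabilities of $\mu_t^l$ are computed by passing probability vectors, called messages, towards the root. At large times the rule for passing messages is a weak but spatially inhomogeneous perturbation of $f$.

\medskip
\noindent\textbf{Result 1 (Recovery).}
Theorem \ref{thm:recovery} says that $\mu_t^l$ is quasilocally Gibbs at large times if $Df(l)$ has spectral radius less than one. The proof in \cite{BKS}, like the Ising proof in \cite{EEIK}, compares the messages produced by two conditionings. It chooses an adapted norm, proves contraction estimates for the unperturbed and the perturbed recursion, finds invariant neighborhoods, iterates the estimates along the tree, and transfers them to the root by a Lipschitz bound.

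We need none of these steps. Quasilocality is a continuity statement, so we solve the recursion directly in a space of continuous functions of the conditioning. At $t=\infty$ the constant function $l$ is a solution. The linearization there is $Df(l)$ composed with an average, and hence the solution persists for large finite $t$.

\medskip
\noindent\textbf{Result 2 (Total badness).}
Theorem \ref{thm:bad} concerns the three-state Potts model on the Cayley tree of order two. The proof in \cite{BKS} establishes convergence of a planar dynamical system, identifies its limit with the continuation of a stable fixed point of $f$, and then applies the contraction estimates near that point. We replace this by an induction on one number, which measures how strongly a message favors a given spin value. No limit has to be found, and the proof does not use the recovery theorem.

\medskip
\noindent\textbf{Novelties and earlier ideas.}
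The theorems are due to \cite{BKS}, apart from the endpoint $\theta=4$ and the explicit constants in Theorem \ref{thm:bad}. Our contribution lies in the proofs. The two-layer description goes back to \cite{EFHR}, and its expression through messages is used in \cite{EEIK,BKK,BKS}. The symmetry argument that computes the linearization also appears in \cite{BKS}. Obtaining continuity by solving a functional equation in a space of continuous maps is an idea from the proofs of structural stability by Moser \cite{Mo} and Mather \cite{Ma}.

For total badness, the plan of selecting a phase in an annulus and trapping it inside comes from \cite{EEIK} and is also followed in \cite{BKS}. Our comparison function is, up to a square and a factor, the diagonal map used in \cite{BKS} to bound the homogeneous recursion. We observe that it controls arbitrary inhomogeneous messages, and so gives selection and trapping together. No result of \cite{BKS} is assumed below.

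\section{Model and main results}

We keep the setting and terminology of \cite{BKS}.

\subsection{Tree-indexed Markov chains and their time evolution}

\textbf{Trees and spins.}
Let $(V,E)$ be the Cayley tree of order $d$, so that all degrees equal $d+1$. Fix any vertex $o$ as the root, write $|x|$ for the distance from $o$ to $x$, and put $B_R=\{x:|x|\le R\}$. The notation $\Lambda\Subset V$ means that $\Lambda$ is finite, and $\partial\Lambda$ is its outer boundary. Spins take values in $S=\{1,\dots,q\}$, $q\ge2$, and $\sigma_x$ are the coordinate maps on $\Omega=S^V$.

\medskip
\noindent\textbf{Boundary laws.}
Let $\Delta^{q-1}$ be the simplex of probability vectors and $H=\{h\in\R^q:\sum_ih_i=0\}$ its tangent space. Write $\odot$ for the componentwise product, and $N(v)=v/\sum_iv_i$. Given a symmetric $q\times q$ matrix $Q$ with strictly positive entries, define
\[
 f:\Delta^{q-1}\to\Delta^{q-1},\qquad f(v)=N\big((Qv)^{\odot d}\big).
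\]
A \emph{boundary law} is a fixed point $l$ of $f$. Its entries are strictly positive. It is \emph{$f$-stable} if $Df(l):H\to H$ has spectral radius less than one. The associated Markov chain $\mu^l$ (see \cite{Ge,Za}) is given, for connected $\Lambda\Subset V$, by
\begin{equation}\label{eq:marginals}
 \mu^l(\sigma_{\Lambda\cup\partial\Lambda}=\omega_{\Lambda\cup\partial\Lambda})
 \ \propto \prod_{\substack{\{x,y\}\in E\\ \{x,y\}\cap\Lambda\neq\emptyset}}Q(\omega_x,\omega_y)\prod_{z\in\partial\Lambda}l(\omega_z).
\end{equation}

\noindent\textbf{Spin flips.}
The measure $\mu^l_t$ is obtained from $\mu^l$ by applying, independently at each vertex, the kernel
\begin{equation}\label{eq:kernel}
 P_t(i,k)=\frac{1-\eps}{q}+\eps\,\delta_{ik},\qquad \eps=e^{-qt/(q-1)}.
\end{equation}
Thus large times correspond to small $\eps$.

\subsection{Recovery for stable boundary laws}

\begin{definition}\label{def:good}
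We call $\eta\in\Omega$ \emph{good} for $\mu_t^l$ if
\begin{equation}\label{eq:good}
 \sup_{\substack{\xi^1,\xi^2\in\Omega\\ \Lambda_n\subset\Delta\Subset V}}
 \Big|\mu^l_t(\varphi\mid\eta_{\Lambda_n\setminus\{x\}}\xi^1_{\Delta\setminus\Lambda_n})
 -\mu^l_t(\varphi\mid\eta_{\Lambda_n\setminus\{x\}}\xi^2_{\Delta\setminus\Lambda_n})\Big|\longrightarrow0
\end{equation}
whenever $x\in V$, $\varphi$ is a local function and $\Lambda_n\uparrow V$ are finite sets. Otherwise $\eta$ is \emph{bad}. The measure is \emph{quasilocally Gibbs} if it has no bad configuration.
\end{definition}

\begin{theorem}[Long-time recovery, {\cite[Theorem 1]{BKS}}]\label{thm:recovery}
For every $Q$ as above and every $f$-stable boundary law $l$, there is $t_R<\infty$ such that $\mu^l_t$ is quasilocally Gibbs whenever $t\ge t_R$.
\end{theorem}

The proof is in Section \ref{sec:recovery}. It also gives the exponential rate of convergence obtained in \cite{BKS}, see Remark \ref{rk:rate}.

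\subsection{Total badness in the three-state Potts model}

Now let $q=3$, $d=2$ and $Q(i,j)=\theta^{\delta_{ij}}$ with $\theta\ge4$. An \emph{$f$-saddle} is a fixed point at which $Df$ has exactly one eigenvalue of modulus greater than one. The representative fixed points considered in \cite{BKS} are
\[
 l_{\rm free}=N(1,1,1),\qquad l_-^{(1)}=N(z_-^2,1,1),
\]
where $z_-$ is the smaller root of $z^2-(\theta-1)z+2$. The only property of them that we use is
\begin{equation}\label{eq:tie}
 l_1\le l_2=l_3.
\end{equation}

\begin{lemma}\label{lem:potts}
Both $l_{\rm free}$ and $l_-^{(1)}$ satisfy \eqref{eq:tie}. After a permutation of the spin values, so does every fixed point that is not $f$-stable, and in particular every $f$-saddle.
\end{lemma}

This routine computation is done in the appendix.

\begin{theorem}[Loss without recovery, cf.\ {\cite[Theorem 2]{BKS}}]\label{thm:bad}
Let $\theta\ge4$, let $l$ be a boundary law satisfying \eqref{eq:tie}, and let $t\ge t_B:=\frac23\log148$. Every $\Lambda\Subset V$ with $o\in\Lambda$ is contained in a set $\Delta\Subset V$ such that, for all $\eta\in\Omega$,
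\begin{equation}\label{eq:gap}
 \mu^l_t(\sigma_o=2\mid\eta_{\Lambda\setminus\{o\}}2_{\Delta\setminus\Lambda})
 -\mu^l_t(\sigma_o=2\mid\eta_{\Lambda\setminus\{o\}}3_{\Delta\setminus\Lambda})\ \ge\ \tfrac16\,e^{-3t/2}.
\end{equation}
In particular, all configurations are bad.
\end{theorem}

Applied along a cofinal sequence $(\Lambda_n)$, this gives the statement of \cite{BKS}, which asks for a positive lower bound on the limit inferior when $\theta>4$. The proof is in Section \ref{sec:bad}.

\section{Proof of Theorem \ref{thm:recovery} (long-time recovery) via the implicit function theorem}\label{sec:recovery}

\subsection*{Messages and the conditional law at the root}

We mark a vertex at which nothing is conditioned by a blank symbol $*$, and put $\hat S=S\cup\{*\}$. To each symbol we attach a weight vector in $\R^q$:
\[
 w_\eps^*(i)=1,\qquad w_\eps^k(i)=1-\eps+q\eps\,\delta_{ik}\quad(k\in S).
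\]
Thus $w_\eps^k=qP_t(\cdot,k)$ when $\eps$ is given by \eqref{eq:kernel}.

Let $\T$ be the rooted tree in which every vertex has $d$ numbered children, and give $X=\hat S^{\T}$ the compact product topology. For $\zeta\in X$, let $\zeta_0$ be the symbol at the root, and let $\tau_1\zeta,\dots,\tau_d\zeta\in X$ be the configurations on the $d$ subtrees below the root. Write $\blank$ for the everywhere blank configuration, and call $\zeta$ \emph{finite} if it differs from $\blank$ at finitely many vertices. The \emph{message} of a finite $\zeta$ is defined by
\begin{equation}\label{eq:recursion}
 M(\blank)=l,\qquad
 M(\zeta)=N\big(w_\eps^{\zeta_0}\odot QM(\tau_1\zeta)\odot\dots\odot QM(\tau_d\zeta)\big).
\end{equation}
The two rules agree at $\blank$ because $f(l)=l$. They determine $M$ uniquely on finite configurations, by induction on the depth of the deepest non-blank symbol.

Given $W\Subset V\setminus\{o\}$ and $\eta_W\in S^W$, extend $\eta_W$ by blanks. A vertex $x\ne o$ and its descendants form a copy of $\T$, once we fix a numbering of children. Let $M_x$ be the message of the configuration on this copy.

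\begin{lemma}\label{lem:root}
For every boundary law $l$, every $t>0$ and every $k\in S$,
\begin{equation}\label{eq:root}
 \mu_t^l(\sigma_o=k\mid\eta_W)=\frac{1-\eps}{q}+\eps\,p_k,
 \qquad\text{where}\quad p=N\Big(\bigodot_{|x|=1}QM_x\Big).
\end{equation}
\end{lemma}

\begin{proof}
Take a ball $\Lambda=B_R$ containing $W$. By Bayes' formula, conditioning on $\eta_W$ at time $t$ multiplies the weights \eqref{eq:marginals} of the time-zero spins by $\prod_{x\in W}w_\eps^{\eta_x}(\omega_x)$. Sum out these spins from the outside inwards. Once the descendants of $x\neq o$ have been removed, the single-site weight at $x$ is proportional to $M_x$. Indeed, both equal $l$ on $\partial\Lambda$, and the induction step is \eqref{eq:recursion}. Hence $p$ is the conditional law of the time-zero spin at $o$. Since $o\notin W$, applying the kernel \eqref{eq:kernel} gives \eqref{eq:root}.
\end{proof}

\subsection*{Quasilocality from continuous messages}

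\begin{proposition}\label{prop:continuous}
If $l$ is $f$-stable, then for all sufficiently small $\eps>0$ there is a continuous map $\overline M:X\to\Delta^{q-1}$ that satisfies \eqref{eq:recursion} on all of $X$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:recovery}]
Choose $t_R$ so that Proposition \ref{prop:continuous} applies for $t\ge t_R$. This choice does not involve the root, so we may take $x=o$ in \eqref{eq:good}. By uniqueness, $\overline M=M$ on finite configurations. Using $\overline M$ in \eqref{eq:root} therefore extends the conditional probability of $\{\sigma_o=k\}$ to a continuous function $\gamma_k$ on $\hat S^{V\setminus\{o\}}$.

A conditioning in \eqref{eq:good}, extended by blanks, agrees with $\eta$ on $\Lambda_n\setminus\{o\}$. It thus converges to $\eta_{V\setminus\{o\}}$, uniformly in $\xi^1,\xi^2,\Delta$. Once $\Lambda_n$ contains the support of $\varphi$, the conditioning fixes every argument of $\varphi$ except the spin at $o$. So both terms in \eqref{eq:good} converge uniformly to $\sum_k\varphi(k_o\eta_{V\setminus\{o\}})\,\gamma_k(\eta_{V\setminus\{o\}})$.
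\end{proof}

\subsection{Continuation of the constant message}

We use the following form of the implicit function theorem \cite[(10.2.1)]{Di}.

\begin{quote}
Let $\mathcal B$ be a Banach space and $\Psi$ a $C^1$ map from a neighborhood of $(0,0)\in\R\times\mathcal B$ to $\mathcal B$. Suppose that $\Psi(0,0)=0$ and that $I-D_u\Psi(0,0)$ has a bounded inverse. Then for small $|\eps|$ there are solutions $u_\eps=\Psi(\eps,u_\eps)$, with $u_\eps\to0$ as $\eps\to0$.
\end{quote}

\begin{proof}[Proof of Proposition \ref{prop:continuous}]
Give $H$ the Euclidean norm. Let $\mathcal B$ be the Banach space of continuous maps $u:X\to H$ with $u(\blank)=0$, under the supremum norm. For $\overline M=l+u$, the recursion \eqref{eq:recursion} reads $u=\Psi(\eps,u)$, where
\[
 \Psi(\eps,u)(\zeta)=N\Big(w_\eps^{\zeta_0}\odot\bigodot_{a=1}^dQ\big(l+u(\tau_a\zeta)\big)\Big)-l .
\]
The coordinates of $\Psi$ are formed from bounded affine functions of $(\eps,u)$ by sums, products and one division in the Banach algebra $C(X)$. At $(0,0)$ the denominator is a positive constant, so $\Psi$ is smooth near that point. Its coordinates sum to zero, and $f(l)=l$ gives both $\Psi(\eps,u)(\blank)=0$ and $\Psi(0,0)=0$. In particular, $\Psi$ takes values in $\mathcal B$.

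The map $(v^1,\dots,v^d)\mapsto N(Qv^1\odot\dots\odot Qv^d)$ is symmetric and equals $f$ on the diagonal. Its $d$ partial derivatives at $(l,\dots,l)$ are therefore all equal to $\frac1dDf(l)$. Hence $L=D_u\Psi(0,0)$ is given by
\[
 (Lu)(\zeta)=Df(l)\,\frac1d\sum_{a=1}^du(\tau_a\zeta).
\]
It follows that $(L^nu)(\zeta)$ is $Df(l)^n$ applied to an average of $d^n$ values of $u$, and so
\begin{equation}\label{eq:powers}
 \|L^n\|\le\|Df(l)^n\|.
\end{equation}
By $f$-stability the right side decays geometrically. Thus $I-L$ has the bounded inverse $\sum_{n\ge0}L^n$, and the implicit function theorem provides $u_\eps$. Since $l$ has positive entries and $u_\eps\to0$ uniformly, $\overline M=l+u_\eps$ takes values in $\Delta^{q-1}$ for small $\eps$.
\end{proof}

This completes the proof of Theorem \ref{thm:recovery}. The next two remarks are not needed for it.

\begin{remark}[Exponential rate]\label{rk:rate}
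Let $\kappa<1$ exceed the spectral radius of $Df(l)$. Let $\operatorname{var}_nu$ be the supremum of $|u(\zeta)-u(\zeta')|$ over pairs that agree at all depths less than $n$. Repeat the proof with the usual H\"older norm $\|u\|_\infty+\sup_{n\ge0}\kappa^{-n}\operatorname{var}_nu$. The scalar functions of finite norm form a Banach algebra containing all functions of $\zeta_0$, and $u\mapsto u\circ\tau_a$ has norm at most $\kappa^{-1}$. So \eqref{eq:powers} becomes $\|L^n\|\le\kappa^{-n}\|Df(l)^n\|$, which is still summable. Hence $\operatorname{var}_n\overline M=O(\kappa^n)$ for all large $t$. The right side of \eqref{eq:root} is a smooth function of the messages on a compact convex set, so the supremum in \eqref{eq:good} is $O(\kappa^{\operatorname{dist}(x,\Lambda_n^c)})$.
\end{remark}

\begin{remark}[The role of stability]
The operator $I-L$ is invertible only if $l$ is $f$-stable. Indeed, let $h\in H$ and suppose that $u\in\mathcal B$ solves $u-Lu=\mathbf 1_{\{\zeta_0\ne*\}}h$. If $\zeta^{(n)}$ is non-blank exactly at depth $n$, then induction gives $u(\zeta^{(n)})=Df(l)^nh$. Since $\zeta^{(n)}\to\blank$, continuity forces $Df(l)^nh\to0$.
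\end{remark}

\section{Proof of Theorem \ref{thm:bad} (total badness) via a single ratio}\label{sec:bad}

Throughout this section the assumptions of Theorem \ref{thm:bad} hold. Since $\eps=e^{-3t/2}\le\frac1{148}$,
\[
 m:=\frac{1-\eps}{1+2\eps}\in\big[\tfrac{49}{50},1\big).
\]
Choose integers $R$ and $K$ with $\Lambda\subset B_R$ and $m^K\le\frac12$, and set $\Delta=B_{R+K}$.

\begin{proposition}\label{prop:select}
For every $\eta\in\Omega$, the vector $p$ in \eqref{eq:root} for the conditioning $\eta_{\Lambda\setminus\{o\}}2_{\Delta\setminus\Lambda}$ satisfies $\max(p_1,p_3)\le p_2/2$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:bad}]
Proposition \ref{prop:select} gives $p_2\ge\frac12$. Exchanging the spin values $2$ and $3$ preserves $Q$, $l$ and $P_t$. As the proposition holds for all $\eta$, the vector $p'$ for the conditioning $\eta_{\Lambda\setminus\{o\}}3_{\Delta\setminus\Lambda}$ satisfies $p'_2\le p'_3/2$, and so $p'_2\le\frac13$. By Lemma \ref{lem:root}, the left side of \eqref{eq:gap} equals $\eps(p_2-p_2')\ge\eps/6$.
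\end{proof}

\subsection{Selection and trapping}

\begin{proof}[Proof of Proposition \ref{prop:select}]
For $v\in(0,\infty)^3$ put
\[
 r(v)=\frac{\max(v_1,v_3)}{v_2}.
\]
This ratio is unchanged by normalization, and $r(v\odot v')\le r(v)r(v')$. The weights satisfy $r(w_\eps^2)=m$ and $r(w_\eps^k)\le1/m$ for all $k\in\hat S$. Moreover,
\begin{equation}\label{eq:edge}
 r(v)\le s\le1\quad\Longrightarrow\quad r(Qv)\le\phi(s):=\frac{5s+1}{2s+4}.
\end{equation}
To see this, scale $v$ so that $v_2=1$. For $j\in\{1,3\}$, using $\theta\ge4$ in the last inequality,
\[
 \frac{(Qv)_j}{(Qv)_2}=1-\frac{(\theta-1)(1-v_j)}{\theta+v_1+v_3}
 \le1-\frac{(\theta-1)(1-s)}{\theta+2s}\le1-\frac{3(1-s)}{4+2s}=\phi(s).
\]
We have $\phi(\frac12)=\frac7{10}$. Also $\phi(s)^2\le s$ on $[\frac12,1]$, because
\[
 s(2s+4)^2-(5s+1)^2=(4s-1)(s-1)^2.
\]

\emph{Selection.} Put $s_j=\max(\frac12,m^j)$. We claim that $r(M_x)\le s_j$ when $|x|=R+K+1-j$ and $0\le j\le K$. For $j=0$ we have $M_x=l$, and the claim follows from \eqref{eq:tie}. For $j\ge1$ the vertex $x$ lies in $\Delta\setminus B_R$ and carries the symbol $2$. So \eqref{eq:recursion}, \eqref{eq:edge} and induction give
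\[
 r(M_x)\le m\,\phi(s_{j-1})^2\le m\,s_{j-1}\le s_j .
\]
In particular, $r(M_x)\le\frac12$ when $|x|=R+1$.

\emph{Trapping.} Suppose the messages of both children of $x\neq o$ have ratio at most $\frac12$. Whatever symbol $x$ carries,
\[
 r(M_x)\le m^{-1}\phi(\tfrac12)^2\le\tfrac{50}{49}\cdot\tfrac{49}{100}=\tfrac12 .
\]
The bound therefore propagates to the three neighbors of $o$, and $r(p)\le(\frac7{10})^3<\frac12$.
\end{proof}

\section*{Appendix: The Potts fixed points}
\addcontentsline{toc}{section}{Appendix: The Potts fixed points}

The following is a shortened form of the known calculation, compare \cite[Appendix C]{BKS}. It serves only to check that \eqref{eq:tie} covers the initial states considered there.

\begin{proof}[Proof of Lemma \ref{lem:potts}]
The polynomial $z^2-(\theta-1)z+2$ equals $2$ at $z=0$ and $4-\theta\le0$ at $z=1$. Hence $0<z_-\le1$, which proves the first assertion.

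Any fixed point satisfies $\sqrt{l_i}=c\,(1+(\theta-1)l_i)$ for some $c>0$ and all $i$. The three numbers $\sqrt{l_i}$ are thus roots of one quadratic polynomial, and two of them coincide. After a permutation, $l=N(z^2,1,1)$ with $z>0$. If $z\le1$, then \eqref{eq:tie} holds. It remains to show that $l$ is $f$-stable if $z>1$.

For $y>0$ we have
\[
 f\big(N(y^2,1,1)\big)=N\big(g(y)^2,1,1\big),\qquad g(y)=\frac{\theta y^2+2}{y^2+\theta+1}.
\]
The equation $g(z)=z$ factors as $(z-1)(z^2-(\theta-1)z+2)=0$. So $z^2+2=(\theta-1)z$, and $D:=z^2+\theta+1=(\theta-1)(z+1)$. The eigenvalue of $Df(l)$ in the direction $(2,-1,-1)$ is
\[
 g'(z)=\frac{2z(\theta-z)}{D}=\frac{2z+4}{D}\le\frac{2z+4}{z^2+5}<1 .
\]
Next, $Q(z^2,1+h,1-h)=D\cdot\big(z,\,1+\frac h{z+1},\,1-\frac h{z+1}\big)$. Squaring the coordinates shows that the eigenvalue in the direction $(0,1,-1)$ is $2/(z+1)<1$. Both eigenvalues are positive, so $l$ is $f$-stable.
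\end{proof}

\end{document}
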